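\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\err}{\mathfrak{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{The Capacity-Achieving Input of the Amplitude-Constrained Gaussian Channel Has $\Theta(A^{4/3})$ Mass Points}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A signal $X\in[-A,A]$ is observed in standard Gaussian noise. Smith showed in 1971 that the input distribution maximizing the mutual information has a finite number $K(A)$ of mass points. The growth of this number has remained open. The best bounds we know of are $\Omega(A\sqrt{\log A})$ and $\mathcal O(A^2)$, while numerical and heuristic work predicts the exponent $4/3$.

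We prove that $K(A)=\Theta(A^{4/3})$. We also show that, at distance $r$ from the ends of the interval, the mass points are at most $\mathcal O(r^{-1/3})$ apart and the output density is constant up to a relative error $e^{-\Omega(r^{2/3})}$. As a consequence, the capacity equals $\log\big((2A+c_0)/\sqrt{2\pi e}\big)+\mathcal O(e^{-cA^{2/3}})$ for absolute constants $c_0$ and $c>0$.
\end{abstract}

\section{Introduction}
Optimization over all mixing distributions often has a discrete solution. This happens for the nonparametric maximum likelihood estimator \cite{Lin83}, for priors that maximize the information in an experiment \cite{MTAM18}, and for the inputs of channels with a peak power constraint \cite{Smi71}. The basic example is the Gaussian channel with bounded input. Its optimal input is a finite constellation at every signal level, although the constellation approaches a continuous distribution as the noise becomes small. \emph{How many points does the optimal constellation have?}

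Our starting point is an idea that Vinayak, Kong, Valiant and Kakade \cite{VKVK19} used to analyze maximum likelihood for populations of coins, each tossed $t$ times. They approximate a test function at degree $k$ by a combination of binomial kernels whose coefficients are at most about $e^{k^2/t}$. Two mixtures that agree to accuracy $\delta$ then have mixing distributions that agree at resolution $1/\sqrt{t\log(1/\delta)}$.

We use the Gaussian form of this relation to count mass points. If the output density is flat to accuracy $e^{-\omega^2}$, the input has no gap much longer than $1/\omega$. Conversely, one such gap shows that the output is not too flat, and this limits how often it can oscillate. The main work is to prove that the optimality conditions force $\omega\asymp A^{1/3}$.

\subsection{Problem set-up and summary of results}
Let $Z$ be standard Gaussian and independent of $X$, and let $A\ge1$. The capacity is
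\[
\Ca(A)=\max_{|X|\le A}I(X;X+Z).
\]
Let $P_A$ be the maximizing law, $f_A$ the density of the corresponding output, and $K(A)$ the number of atoms of $P_A$.

\medskip\noindent\textbf{Our Contribution:} We determine the order of $K(A)$.
\begin{theorem}(Informal statement)
\begin{itemize}
\item There are absolute constants $c,C>0$ such that $cA^{4/3}\le K(A)\le CA^{4/3}$ for all $A\ge1$.
\item The quantity $e^{\Ca(A)}$ is an affine function of $A$ up to an error $\mathcal O(e^{-cA^{2/3}})$.
\end{itemize}
\end{theorem}

Table~\ref{tab} compares this with earlier work. Both the upper and the lower bound improve by a power of $A$.

\begin{table}[h]
\caption{Bounds on the number of mass points}\label{tab}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
\textbf{Source}&\textbf{Lower bound}&\textbf{Upper bound}\\\hline
Smith \cite{Smi71}&--&finite\\
Dytso, Yagli, Poor and Shamai \cite{DYPS20}&$\Omega(A)$&$\mathcal O(A^2)$\\
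Wang, Barletta and Dytso \cite{WBD25}&$\Omega(A\sqrt{\log A})$&--\\
This paper&$\Omega(A^{4/3})$&$\mathcal O(A^{4/3})$\\\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Outline}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:main} states the results. Section~\ref{sec:proofs} derives the bounds on $K(A)$ from two analytic propositions. Section~\ref{sec:disc} lists open questions. The appendices prove the two propositions and the capacity expansion.

\section{Related Works}\label{sec:related}
Smith's proof of discreteness \cite{Smi71} uses analytic continuation and gives no bound on $K(A)$. Dytso, Yagli, Poor and Shamai \cite{DYPS20} related $K(A)$ to the number of times $f_A$ crosses a fixed level, using the variation diminishing property of the Gaussian kernel. They then bounded that number by complex analysis. Our Lemma~\ref{lem:zeros} is their argument. Polyanskiy and Wu \cite{PW20} counted zeros in a similar way for the nonparametric maximum likelihood estimator.

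Wang, Barletta and Dytso \cite{WBD25} obtained the first superlinear lower bound. They showed that the optimal output is polynomially close to uniform, and applied limits on approximation by finite Gaussian mixtures in the spirit of \cite{MWY25}. Our lower bound has the same outline, with closeness $e^{-cA^{2/3}}$ in place of a power of $1/A$.

The exponent $4/3$ was found numerically by Mattingly, Transtrum, Abbott and Machta \cite{MTAM18}. Abbott and Machta \cite{AM19} explained it non-rigorously by modelling the input as a comb of slowly varying density. We use such combs as comparison measures, and assume nothing about the regularity of $P_A$.

For the capacity itself, classical bounds give $2A\le\sqrt{2\pi e}\,e^{\Ca(A)}\le2A+\mathcal O(1)$; see \cite{McK04,TKB17}.

Besides the idea of \cite{VKVK19}, we borrow two methods from differential equations: weighted energy estimates \cite{Agm82}, and counting intersections with a comparison solution \cite{Ang88}.

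\section{Main Results}\label{sec:main}
\noindent\textbf{Notation:} The $N(0,t)$ density is $\varphi_t$, and $\varphi=\varphi_1$. Logarithms are natural. The letters $c,C$ denote positive absolute constants that may change between occurrences. We write $K=K(A)$ and list the atoms of $P_A$ as $x_1<\dots<x_K$. The \emph{gaps} are the intervals $(x_j,x_{j+1})$, with lengths $h_j$.

\medskip\noindent\textbf{Optimality Conditions:} Smith \cite{Smi71} proved that $P_A$ is unique and finitely supported. He also proved that $\mathrm{KL}(\varphi(\cdot-x)\,\|\,f_A)\le\Ca(A)$ for $|x|\le A$, with equality at every atom. Put
\[
M(A)=\sqrt{2\pi e}\,e^{\Ca(A)},\qquad \mu=M(A)P_A,\qquad u=\mu*\varphi,\qquad g=\log u,\qquad U=g*\varphi .
\]
Then $U(x)=\Ca(A)-\mathrm{KL}(\varphi(\cdot-x)\,\|\,f_A)$, so the conditions read
\begin{equation}\label{eq:kkt}
U\ge0\ \text{ on }[-A,A],\qquad U(x_j)=0\ \text{ for all }j.
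\end{equation}
We compare $\mu$ with Lebesgue measure on $\R$ through
\[
\nu=\mu-\mathrm{Leb},\qquad v=\nu*\varphi=u-1 .
\]

\subsection{Lower bound}
\begin{theorem}\label{thm:lower}
Let $|x|\le A$ and $r=A-|x|$. Then
\[
|M(A)f_A(x)-1|\le Ce^{-cr^{2/3}},
\]
and $P_A$ has an atom within distance $C(1+r)^{-1/3}$ of $x$. In particular, $K(A)\ge cA^{4/3}$.
\end{theorem}

\subsection{Upper bound}
\begin{theorem}\label{thm:upper}
For all $A\ge1$, $K(A)\le CA^{4/3}$.
\end{theorem}

\begin{remark}[\textbf{Origin of the exponent}]\label{rem:why}
The following is only intuition. Passing from $\mu$ to $U$ smooths by a Gaussian of total variance $2$. This changes the phase of a slowly modulated wave $e^{i\theta(x)}$ by about $-2\theta'^2\theta''$. The zeros of $U$ must stay on the atoms, so the phase can change by only a bounded amount. This suggests that $(\theta'^3)'$ is of constant order, and hence that the density of atoms grows like $r^{1/3}$.
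\end{remark}

\subsection{Capacity}
\begin{theorem}\label{thm:cap}
There is an absolute constant $c_0$ such that
\[
\Ca(A)=\log\frac{2A+c_0}{\sqrt{2\pi e}}+\mathcal O\big(e^{-cA^{2/3}}\big)\qquad(A\to\infty).
\]
\end{theorem}

\section{Proofs of the Main Results}\label{sec:proofs}
For a signed measure or a function $\sigma$, let $S(\sigma)$ be its number of sign changes. This is the least $k$ such that $\R$ splits into $k+1$ intervals on each of which $\sigma$ is nonnegative or nonpositive. We use the variation diminishing property of the Gaussian kernel \cite{Kar68}: if $|\sigma|([x,x+1])$ grows at most polynomially, then
\begin{equation}\label{eq:vd}
S(\sigma*\varphi)\le S(\sigma).
\end{equation}

\subsection{A priori bounds}
\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] $\mu([x,x+1])\le C$ for all $x$, and $\mu([x-C,x+C])\ge1$ for $|x|\le A$.
\item[(b)] $c\le u\le C$ on $[-A,A]$, and $u(y)\le1/2$ for $|y|\ge A+C$. For all $y$, we have $|g(y)|\le C+C\operatorname{dist}(y,[-A,A])^2$.
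\item[(c)] For $t\in[1/2,1]$, the function $\nu*\varphi_t$ is entire, $|\nu*\varphi_t(x+is)|\le Ce^{s^2/(2t)}$, and $|(\nu*\varphi_t)'|\le C$ on $\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $m=\mu([x_j-1,x_j+1])$. Then $u(x_j+s)\ge m\varphi(|s|+1)$, so $0=U(x_j)\ge\log m-C$. A unit interval of positive mass lies in some $[x_j-1,x_j+1]$. This gives the first claim in (a).

For $|x|\le A$, Jensen's inequality gives $0\le U(x)\le\log(\mu*\varphi_2)(x)$. By the first claim, the atoms farther than a large constant from $x$ contribute at most $1/2$ to $\mu*\varphi_2(x)$. Since $\varphi_2<1/2$, the other atoms have total mass at least $1$.

Part (b) follows from (a). So does (c), because $|\varphi_t(x+is)|=\varphi_t(x)e^{s^2/(2t)}$.
\end{proof}

\begin{lemma}\label{lem:zeros}
Count zeros with multiplicity.
\begin{enumerate}
\item[(a)] $v$ has at least $2K-2$ real zeros, and all its real zeros lie in $[-A-C,A+C]$.
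\item[(b)] If $y_0\in\R$ and $|v(y_0)|\ge e^{-L}$ with $L\ge0$, then $v$ has at most $C(1+R^2+L)$ zeros in $[y_0-R,y_0+R]$.
\item[(c)] $K\le CA^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $U$ is analytic and tends to $-\infty$ at infinity. By \eqref{eq:kkt} it is therefore positive somewhere in each gap. For small $\epsilon>0$, \eqref{eq:vd} gives
\[
2K-2\le S(U-\epsilon)\le S(g-\epsilon)=S(u-e^\epsilon).
\]
By Lemma~\ref{lem:basic}(b), the real zeros of $u-e^{\epsilon}$ lie in $[-A-C,A+C]$ for every $\epsilon\ge0$. Letting $\epsilon\downarrow0$ and applying Hurwitz's theorem proves (a).

Part (b) is Jensen's formula on the disc of radius $eR$ around $y_0$, together with Lemma~\ref{lem:basic}(c). For (c), apply (b) at $y_0=A+C$, where $|v|\ge1/2$.
\end{proof}

\subsection{A gap in the input is visible in the output}
The next lemma is the Gaussian counterpart of the coefficient bound in \cite{VKVK19}. It writes a test function of Beurling--Selberg type, with frequency of order $b$, as a combination of kernels with coefficients $e^{\mathcal O(b^2)}$.

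\begin{lemma}\label{lem:gap}
Let $b\ge1$, and suppose that $\mu$ has no atom in $(x_0-2/b,\,x_0+2/b)$. Then there is a real $y_0$ with $|y_0-x_0|\le Cb$ and $|v(y_0)|\ge ce^{-17b^2}$.
\end{lemma}
\begin{proof}
Translate so that $x_0=0$. Let
\[
p(s)=(4-s^2)\Big(\frac{\sin s}{s}\Big)^4,\qquad f(x)=p(bx)\varphi_2(x).
\]
Since $f\le0$ for $|x|\ge2/b$, we have $\int f\,d\mu\le0$. On the other hand, $\int_\R s^{-2}\sin^4s\,ds=\pi/2$, so
\[
\int f\,dx\ge\frac{\varphi_2(0)}b\Big(8e^{-1/4}\sin^41-\frac\pi2\Big)\ge\frac cb .
\]
Hence $|\int f\,d\nu|\ge c/b$.

The function $p$ is integrable and of exponential type $4$. Thus $p(s)=\int_{-4}^4e^{i\xi s}q(\xi)\,d\xi$ with $q$ bounded. We also have the identity
\[
e^{i\xi x}\varphi_2(x)=e^{\xi^2}\int e^{2i\xi y}\varphi(y)\,\varphi(x-y)\,dy .
\]
Using it at frequencies $|\xi|\le4b$ gives $f=\beta*\varphi$ with $|\beta|\le Ce^{16b^2}\varphi$. Therefore $\int f\,d\nu=\int\beta v\,dy$, and so $\int|v|\varphi\,dy\ge ce^{-17b^2}$. As $v$ is bounded, the region $|y|>Cb$ contributes at most half of this lower bound when $C$ is large.
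\end{proof}

\subsection{Proof of the lower bound}
The following proposition is proved in Appendix~\ref{app:flat} by testing \eqref{eq:kkt} against a wide Gaussian weight.

\begin{proposition}\label{prop:flat}
For $|x|\le A$, we have $|v(x)|\le C\exp(-c(A-|x|)^{2/3})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The first claim is Proposition~\ref{prop:flat}. For bounded $r$, the second claim follows from Lemma~\ref{lem:basic}(a).

Let $r$ be large and put $b=c_1r^{1/3}$. Suppose there is no atom within $2/b$ of $x$. Lemma~\ref{lem:gap} gives a point $y_0$ with $|y_0-x|\le r/2$ and $|v(y_0)|\ge c\exp(-17c_1^2r^{2/3})$. For a small enough absolute constant $c_1$, this contradicts Proposition~\ref{prop:flat}.

Thus every point of $[-A/2,A/2]$ is within $CA^{-1/3}$ of an atom, and $K\ge cA^{4/3}$.
\end{proof}

\subsection{Short gaps have small total length}
We compare $\mu$ with a family of combs that are densest at the origin. Smoothing pulls their oscillations toward the origin. On $[-A,A]$, the smoothed function therefore has slightly more dips than the comb has atoms. Appendix~\ref{app:comb} gives the construction.

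\begin{proposition}\label{prop:comb}
There are absolute constants $C_1\ge1$ and $A_0$ with the following property. Let $A\ge A_0$ and $C_1A^{1/3}\le\omega\le A^{1/2}$, and put $\varepsilon=e^{-\omega^2/4}$. There are smooth real functions $\theta,\psi$ with
\begin{equation}\label{eq:gain}
0<\theta',\qquad\theta'+c\,\omega^3/A^2\le\psi'\le2\omega\qquad\text{on }[-A,A].
\end{equation}
Moreover, for each $\alpha\in[0,2\pi)$ there is a positive measure $\mu_\alpha$ supported on $\{x\in\R:\theta(x)+\alpha\in2\pi\mathbb Z\}$ such that $u_\alpha=\mu_\alpha*\varphi$ lies in $[1/2,2]$, and $U_\alpha=(\log u_\alpha)*\varphi$ satisfies
\[
U_\alpha(x)<0\ \text{ if }\cos(\psi(x)+\alpha)=-1,\qquad U_\alpha(x)>0\ \text{ if }\cos(\psi(x)+\alpha)\ge-1+2\varepsilon .
\]
\end{proposition}

\begin{proposition}\label{prop:short}
For large $A$ and $C_1A^{1/3}\le\omega\le A^{1/2}$,
\[
\sum_{j:\ h_j\le\pi/\omega}h_j\le\frac{C_2A^2}{\omega^3},
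\]
where $C_2$ is an absolute constant.
\end{proposition}
\begin{proof}
Draw $\alpha$ uniformly from $[0,2\pi)$. Let $J_\theta$ be the number of gaps containing a point where $\theta+\alpha\in2\pi\mathbb Z$. Let $J_\psi$ be the number containing a point where $\psi+\alpha\in\pi+2\pi\mathbb Z$. Write $\Delta_j\theta=\theta(x_{j+1})-\theta(x_j)$, and similarly for $\psi$. Then
\[
\E J_\theta=\sum_j\min\Big\{1,\frac{\Delta_j\theta}{2\pi}\Big\},\qquad\E J_\psi=\sum_j\min\Big\{1,\frac{\Delta_j\psi}{2\pi}\Big\}.
\]

Almost surely $\mu$ and $\mu_\alpha$ have no common atom. The atoms of $\mu_\alpha$ then divide those of $\mu$ into at most $J_\theta+1$ blocks, so $S(\mu-\mu_\alpha)\le2J_\theta+2$. We apply \eqref{eq:vd} twice and use that the logarithm is increasing:
\begin{equation}\label{eq:sturm}
S(U-U_\alpha)\le S(\log u-\log u_\alpha)=S(u-u_\alpha)\le2J_\theta+2 .
\end{equation}

Call an atom $x_j$ \emph{exceptional} if $\cos(\psi(x_j)+\alpha)<-1+2\varepsilon$, and let $N$ be the number of such atoms. By Lemma~\ref{lem:zeros}(c), $\E N\le CK\sqrt\varepsilon\le1/2$ for large $A$.

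By \eqref{eq:kkt}, $U-U_\alpha$ is negative at every other atom. It is also positive somewhere in each gap counted by $J_\psi$. Each such gap with no exceptional endpoint contributes two sign changes, so $S(U-U_\alpha)\ge2(J_\psi-2N)$. Combining this with \eqref{eq:sturm} and taking expectations,
\[
\sum_j\Big(\min\Big\{1,\frac{\Delta_j\psi}{2\pi}\Big\}-\min\Big\{1,\frac{\Delta_j\theta}{2\pi}\Big\}\Big)\le2 .
\]
Every summand is nonnegative by \eqref{eq:gain}. If $h_j\le\pi/\omega$, then $\Delta_j\theta\le\Delta_j\psi\le2\pi$, and the summand is at least $c\,\omega^3h_j/A^2$.
\end{proof}

\subsection{Proof of the upper bound}
Proposition~\ref{prop:short} bounds the total length of the short gaps but not their number. To count atoms, we pass to the zeros of $v$ and use the long gaps to bound $|v|$ from below.

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:zeros}(c), we may assume that $A$ is large. Let $\omega_k=2^{-k}A^{1/2}$ for $0\le k\le m$, where $m$ is the largest index with $\omega_m\ge C_1A^{1/3}$. Fix $R=2C_2+4$. Call a real zero $y$ of $v$ \emph{$k$-good} if it is within distance $R\omega_k$ of a gap longer than $\pi/\omega_k$. We need two facts.

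\smallskip
(i) \emph{If $y$ is $k$-good, then $[y-\omega_k,y+\omega_k]$ contains at most $C\omega_k^2$ zeros of $v$.} Indeed, Lemma~\ref{lem:gap} with $b=2\omega_k$ gives a point $y_0$ within $C\omega_k$ of $y$ with $|v(y_0)|\ge e^{-C\omega_k^2}$. Now apply Lemma~\ref{lem:zeros}(b).

\smallskip
(ii) \emph{If $y$ is not $k$-good, then $[y-R\omega_k,y+R\omega_k]$ meets the gaps of length at most $\pi/\omega_k$ in a set of measure at least $R\omega_k/2$.} Indeed, $x_1\le-A+C$, $x_K\ge A-C$ and $|y|\le A+C$. So this interval meets $[x_1,x_K]$ in length at least $R\omega_k/2$, and it meets no longer gap.

\smallskip
For $k=0$, the short gaps have total length at most $C_2\omega_0<R\omega_0/2$. By (ii), every real zero is $0$-good. Let $\mathcal Z_k$ be the set of real zeros for which $k$ is the largest good index. Choose a maximal $\omega_k$-separated subset of $\mathcal Z_k$, and let $n_k$ be its size. By (i), $\mathcal Z_k$ contains at most $Cn_k\omega_k^2$ zeros, counted with multiplicity.

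Clearly $n_m\le CA/\omega_m$. For $k<m$, apply (ii) at index $k+1$ to each chosen point. The resulting sets have measure at least $\omega_k$, and no point lies in more than $R+1$ of them. Proposition~\ref{prop:short} then gives $n_k\le CA^2/\omega_k^4$. By Lemma~\ref{lem:zeros}(a),
\[
2K-2\le CA\omega_m+C\sum_{k<m}\frac{A^2}{\omega_k^2}\le CA\omega_m+\frac{CA^2}{\omega_m^2}\le CA^{4/3}.\qedhere
\]
\end{proof}

\section{Discussion and Future Directions}\label{sec:disc}
We have determined the order of $K(A)$, but we have not shown that $K(A)/A^{4/3}$ converges. Setting the phase change in Remark~\ref{rem:why} equal to $\pi$ suggests the limit $\frac3{4\pi}(\frac{3\pi}2)^{1/3}\approx0.40$. This value is a conjecture. We also have no closed form for $c_0$.

The Poisson and binomial kernels are variation diminishing as well. For the binomial channel with $t$ tosses, which is the model of \cite{VKVK19}, the analogue of $A$ is $\sqrt t$. We therefore expect $\Theta(t^{2/3})$ mass points. Proving this would require versions of Propositions~\ref{prop:flat} and~\ref{prop:comb} without translation invariance.

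\appendix
\section{Flatness of the output: Proof of Proposition~\ref{prop:flat}}\label{app:flat}
Let $r=A-|x|$, and translate so that $x=0$. Then $U\ge0$ and $c\le u\le C$ on $[-r,r]$. On all of $\R$ we have $|g(y)|+|U(y)|\le C(1+y^2)$.

Let $B\ge1$ be an absolute constant, chosen at the end. The constants $c,C$ below do not depend on $B$. Since $v$ is bounded, we may assume that $r$ is large in terms of $B$. Put
\[
\omega=r^{1/3},\qquad\sigma^2=Br\omega,\qquad\tau=1-\sigma^{-2},\qquad w(y)=e^{-y^2/(4\sigma^2)},\qquad W=\nu*\varphi_\tau .
\]
Then $r\le\sigma^2\le r^2$ and $\tau\ge1/2$. Write $\|f\|=\|fw\|_{L^2(\R)}$ and $\|f\|_r=\|fw\|_{L^2([-r,r])}$.

The symbol $\err$ denotes any quantity bounded by $C_Be^{-c_B\omega^2}$, where $C_B,c_B>0$ depend only on $B$. It absorbs powers of $r$. Since $r^2/\sigma^2=\omega^2/B$, we have $\int_{|y|>r}(1+y^2)w^2\,dy\le\err$. In particular, $\|W\|\le\|W\|_r+\err$.

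\medskip\noindent\textbf{Step 1: the weighted optimality condition.}
Let $\chi(x)=\exp\big(-x^2/(2(\sigma^2-1))\big)$, so that $\chi\le w^2$. By \eqref{eq:kkt}, $\int\chi U\,d\mu=0$ and $\int\chi U\,dx\ge-\err$. Hence $\int\chi U\,d\nu\le\err$. Completing the square gives
\[
\chi(x)\varphi(x-y)=\sqrt\tau\,w(y)^2\varphi_\tau(x-\tau y).
\]
By Fubini's theorem, it follows that $\int g(y)W(\tau y)w(y)^2\,dy\le\err$. On $[-r,r]$ we have $gv\ge cv^2$ and $|g|\le C|v|$. Therefore
\begin{equation}\label{eq:energy}
c\|v\|_r^2\le\int_{-r}^rg(y)\big(v(y)-W(\tau y)\big)w(y)^2\,dy+\err\le C\|v\|_r\,\|v-W(\tau\,\cdot)\|_r+\err .
\end{equation}

\noindent\textbf{Step 2: a Bernstein inequality.}
Let $F=wW$. By Lemma~\ref{lem:basic}(c), $F$ is entire and $\|F(\cdot\pm i\omega)\|_{L^2}^2\le C\sigma e^{2\omega^2}$. Plancherel's theorem on these two lines gives
\[
\int|\widehat F(\xi)|^2e^{2\omega|\xi|}\,d\xi\le C\sigma e^{2\omega^2}.
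\]
For $|\xi|\ge2\omega$ we have $\xi^2\le4\omega^2e^{2\omega|\xi|-4\omega^2}$. Splitting the frequencies at $2\omega$ gives $\|F'\|_{L^2}\le2\omega\|F\|_{L^2}+\err$. Also $wW'=F'+yF/(2\sigma^2)$, and $|y|\le2\sigma^2$ on $[-r,r]$. Thus
\begin{equation}\label{eq:bern}
\|W'\|\le3\omega\|W\|_r+\err .
\end{equation}

\noindent\textbf{Step 3: absorbing the error.}
We have $W(y)-W(\tau y)=\int_\tau^1yW'(sy)\,ds$, and $w(y)\le w(sy)$ for $0<s\le1$. Hence
\[
\|W-W(\tau\,\cdot)\|_r\le\frac{2r}{\sigma^2}\|W'\| .
\]
Next, $v(y)=\E\,W(y+Z/\sigma)$. For $|y|\le r$ and $|s|\le1$ we have $w(y)\le e\,w(y+s)$. So $\|W(\cdot+a)-W\|_r\le e|a|\,\|W'\|$ whenever $|a|\le1$. The event $|Z|>\sigma$ contributes only $\err$, and therefore
\[
\|v-W\|_r\le\frac C\sigma\|W'\|+\err\le\frac{Cr}{\sigma^2}\|W'\|+\err .
\]
Let $D=\|W-W(\tau\,\cdot)\|_r+\|v-W\|_r$. Since $r/\sigma^2=1/(B\omega)$, inequality \eqref{eq:bern} gives
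\[
D\le\frac CB\|W\|_r+\err\le\frac CB\big(\|v\|_r+D\big)+\err .
\]
For large $B$, it follows that $D\le(2C/B)\|v\|_r+\err$. Inserting this in \eqref{eq:energy} and fixing $B$ large enough gives $\|v\|_r^2\le\err$. Finally, $v$ and $v'$ are bounded, so $|v(0)|^3\le C\|v\|_r^2$. \qed

\section{The comparison measures: Proof of Proposition~\ref{prop:comb}}\label{app:comb}
We choose a small absolute constant $\eta\le1/500$, then a large $C_1$, then a large $A_0$. The implied constants below do not depend on these choices. Define
\[
\theta(z)=\omega z+\eta\omega A\sin(z/A),\qquad I_t(z)=\int e^{i\theta(z+s)}\varphi_t(s)\,ds\quad(t=1,2).
\]
The function $\theta$ is an increasing bijection of $\R$. The function $e^{i\theta}$ is bounded on every horizontal strip, so $I_t$ is entire. For $|\Im z|\le2A$,
\begin{equation}\label{eq:theta}
|\theta'-\omega|\le4\eta\omega,\qquad|\theta''|\le4\eta\omega/A,\qquad|\theta'''|\le4\eta\omega/A^2 .
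\end{equation}

\subsection{Smoothing a modulated wave}
\begin{lemma}\label{lem:saddle}
For $t\in\{1,2\}$ and $|\Im z|\le A$,
\[
I_t=\exp\Big(i\theta-\frac t2\theta'^2-\frac{it^2}2\theta'^2\theta''+E_t\Big),
\]
where $E_t$ is holomorphic, $2\pi A$-periodic, and satisfies $|E_t|\le C\eta$.
\end{lemma}
\begin{proof}
Put $s_0=it\theta'(z)$, so that $|s_0|\le4\omega\le A$. Shifting the contour by $s_0$ gives
\[
I_t(z)=\exp\Big(i\theta(z+s_0)+\frac t2\theta'(z)^2\Big)\int e^{iQ(s)}\varphi_t(s)\,ds,
\]
where $Q(s)=\theta(z+s_0+s)-\theta(z+s_0)-s\theta'(z)$. By \eqref{eq:theta} and $\omega^2\le A$,
\[
|Q(s)|\le\frac{4\eta\omega}A\Big(4\omega|s|+\frac{s^2}2\Big)\le16\eta(|s|+s^2).
\]
So the integral is $1+\mathcal O(\eta)$. By Taylor's theorem,
\[
\theta(z+s_0)=\theta(z)+it\theta'(z)^2-\frac{t^2}2\theta'(z)^2\theta''(z)+\mathcal O(\eta\omega^4/A^2),
\]
and $\omega^4\le A^2$. Let $E_t$ be $i$ times this remainder plus the principal logarithm of the integral. Both terms are holomorphic and $2\pi A$-periodic in $z$.
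\end{proof}

On the real line, write $I_2=ae^{i\psi}$ with
\[
a=\exp(-\theta'^2+\Re E_2),\qquad\psi=\theta-2\theta'^2\theta''+\Im E_2 .
\]
Cauchy's estimate gives $|E_2'|\le C\eta/A$ on $\R$. On $[-A,A]$ we have $\omega\le\theta'\le(1+\eta)\omega$, $|\theta''|\le\eta\omega/A$ and $\theta'''\le-\eta\omega/(2A^2)$. Therefore
\[
\psi'-\theta'=-2\theta'^2\theta'''-4\theta'\theta''^2+\Im E_2'\ge\frac{\eta\omega^3}{A^2}\Big(1-8\eta-\frac C{C_1^3}\Big)\ge\frac{\eta\omega^3}{2A^2}.
\]
The same formula gives $\psi'\le2\omega$ for large $A$. This proves \eqref{eq:gain}.

\subsection{Choosing the weights}
We now adjust the weights of the comb so that the minima of $U_\alpha$ lie just below zero. On $\R$, Lemma~\ref{lem:saddle} gives
\begin{equation}\label{eq:sizes}
|I_1|\le Ce^{-0.49\omega^2},\qquad a\ge ce^{-1.01\omega^2}.
\end{equation}
The functions $a$ and $|I_1|^2=\exp(-\theta'^2+2\Re E_1)$ extend holomorphically to $|\Im z|\le A$: replace $\Re E_t$ by $(E_t(z)+\overline{E_t(\bar z)})/2$. In this strip $|\theta'-\omega|\le2\eta\omega$, so $\Re(\theta'^2)\ge0.99\omega^2$. It follows that
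\[
H=2(1-\varepsilon)a+|I_1|^2*\varphi
\]
is $2\pi A$-periodic, holomorphic in the strip, and $\mathcal O(e^{-0.99\omega^2})$ there. Writing $H(x)=\sum_nH_ne^{inx/A}$, we obtain $|H_n|\le Ce^{-0.99\omega^2-|n|}$. Define
\[
d(z)=\sum_{|n|\le\omega^2}H_n\,e^{n^2/A^2}e^{inz/A}.
\]
The factors $e^{n^2/A^2}$ are at most $e$, and $d$ is real on $\R$. Hence
\begin{equation}\label{eq:d}
|d(z)|\le Ce^{-0.99\omega^2}\ \text{ for }|\Im z|\le A/2,\qquad d*\varphi_2=H+\mathcal O(e^{-1.99\omega^2})\ \text{ on }\R .
\end{equation}
The comparison measure is
\[
\mu_\alpha=\sum_{x:\ \theta(x)+\alpha\in2\pi\mathbb Z}\frac{2\pi(1+d(x))}{\theta'(x)}\,\delta_x ,
\]
which is positive by \eqref{eq:d}.

\subsection{Computing $U_\alpha$}
Poisson summation in the variable $\theta$ gives
\[
u_\alpha=\sum_{k\in\mathbb Z}e^{ik\alpha}\big((1+d)e^{ik\theta}\big)*\varphi .
\]
We bound the small terms by shifting contours. If $f$ is entire and bounded on horizontal strips, then on $\R$
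\[
|f*\varphi|\le e^{s^2/2}\sup_{x\in\R}|f(x+is)| .
\]
Moreover, $\Im\theta(x+is)\ge0.99\omega s$ for $0\le s\le A$. This yields three estimates.
\begin{itemize}
\item Taking $s=2\omega$, the terms with $k\ge2$ sum to $\mathcal O(e^{-1.96\omega^2})$. The terms with $k\le-2$ are their conjugates.
\item Taking $s=\omega$ and using \eqref{eq:d}, we get $(de^{i\theta})*\varphi=\mathcal O(e^{-1.48\omega^2})$.
\item The definition of $I_1$ gives $|I_1(x+i\omega)|\le e^{-0.99\omega^2}$. Taking $s=\omega$, we get $I_1^2*\varphi=\mathcal O(e^{-1.48\omega^2})$.
\end{itemize}
By the first two estimates, uniformly on $\R$,
\[
u_\alpha=1+2\Re(e^{i\alpha}I_1)+d*\varphi+\mathcal O(e^{-1.48\omega^2}).
\]
In particular, $u_\alpha\in[1/2,2]$. Expanding the logarithm to second order and using \eqref{eq:sizes} and \eqref{eq:d},
\[
\log u_\alpha=2\Re(e^{i\alpha}I_1)+d*\varphi-|I_1|^2-\Re(e^{2i\alpha}I_1^2)+\mathcal O(e^{-1.47\omega^2}).
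\]
Now convolve with $\varphi$. The identity $I_1*\varphi=I_2$, the third estimate and \eqref{eq:d} give
\[
U_\alpha=2a\big(\cos(\psi+\alpha)+1-\varepsilon\big)+\mathcal O(e^{-1.47\omega^2}).
\]
By \eqref{eq:sizes}, the error is smaller than $a\varepsilon$ for large $A$. Both sign claims follow. \qed

\section{The capacity expansion: Proof of Theorem~\ref{thm:cap}}
Let $\ell(t)=t-t\log t$. For a finite positive measure $\lambda$ on $[-A,A]$, put $\mathcal J(\lambda)=\int\ell(\lambda*\varphi)\,dy$.

Suppose $\lambda=mP$, where $P$ is a probability measure and $P*\varphi$ has differential entropy $\mathsf h$. Then $\mathcal J(\lambda)=m-m\log m+m\mathsf h$, whose maximum over $m$ is $e^{\mathsf h}$. Hence
\[
M(A)=\max_\lambda\mathcal J(\lambda)=\mathcal J(\mu).
\]

In this appendix $A$ is large, and $\err$ denotes any quantity of size $\mathcal O(e^{-cA^{2/3}})$. We will show that
\begin{equation}\label{eq:glue}
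M(A+\delta)\ge M(A)+2\delta-\err\qquad(|\delta|\le1).
\end{equation}
Exchanging $A$ and $A+\delta$ gives the reverse inequality. Summing over unit steps then shows that $M(A)-2A$ has a limit $c_0$, and that $M(A)=2A+c_0+\err$. This is the theorem.

To prove \eqref{eq:glue}, let $\mu_\pm$ be the translates of $\mu$ by $\pm\delta$. Put $u_\pm=\mu_\pm*\varphi$ and $\nu_\pm=\mu_\pm-\mathrm{Leb}$. We join the two translates with a smooth cutoff:
\[
\chi(x)=\int_0^\infty\varphi_A(x-s)\,ds,\qquad\lambda=\chi\mu_++(1-\chi)\mu_- .
\]
The part of $\lambda$ outside $[-A-\delta,A+\delta]$ has mass $\mathcal O(e^{-cA})$. Remove it, and let $\tilde u$ be the convolution of the remaining measure with $\varphi$. The Gaussian tails of $\chi$ and $\varphi$ give
\[
\tilde u(y)=u_\pm(y)+\mathcal O(e^{-cA})\qquad\text{for }\pm y\ge A/2 .
\]

We next treat the centre. Let $|x|\le A/2+2$. By Proposition~\ref{prop:flat}, the function $v(z)e^{-(z-x)^2}$ is at most $\err$ in modulus on $\R$. It is bounded by $C$ on the strip $|\Im z|\le2$. The three-lines theorem gives $|v(x+is)|\le\err$ for $|s|\le1$.

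Put $\tau=A/(A+1)$ and $W=\nu*\varphi_\tau$. Then $W(x)=\E\,v(x+iZ/\sqrt{A+1})$, so $|W(x)|\le\err$ for the same $x$. Here the event $|Z|>\sqrt{A+1}$ is handled by Lemma~\ref{lem:basic}(c). For $|y|\le A/2$, multiplying Gaussian densities gives
\[
\big((\chi\nu_+)*\varphi\big)(y)=\int_0^\infty\varphi_{A+1}(y-s)\,W\Big(y-\delta+\frac{s-y}{A+1}\Big)ds .
\]
This is at most $\err$ in modulus, since $W$ is bounded and $|s-y|>A+1$ has weight $\mathcal O(e^{-cA})$. The same argument applies to $(1-\chi)\nu_-$. Thus $\tilde u=1+\err$ on $[-A/2,A/2]$. By Proposition~\ref{prop:flat}, also $u_\pm=1+\err$ there.

We have shown that $\tilde u=u_++\err$ on $[0,\infty)$ and $\tilde u=u_-+\err$ on $(-\infty,0]$. The function $\ell$ is $\tfrac12$-H\"older on bounded intervals. The region $|y|>2A$ contributes only $\err$ to the integrals below, by the Gaussian decay of $\tilde u$ and $u_\pm$. Therefore
\[
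M(A+\delta)\ge\int\ell(\tilde u)\,dy\ge\int_{-\delta}^\infty\ell(u)\,dy+\int_{-\infty}^{\delta}\ell(u)\,dy-\err=M(A)+\int_{-\delta}^\delta\ell(u)\,dy-\err .
\]
Since $\ell(1)=1$ and $u=1+\err$ on $[-1,1]$, the last (oriented) integral is $2\delta+\err$. This proves \eqref{eq:glue}. \qed

\end{document}
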